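\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,float,hyperref}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Ex}[1]{\mathbb{E}\!\left[#1\right]}

\title{\textbf{Short Proofs for Submodular Matching\\ in One-Pass Streams}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hajiaghayi, Monemizadeh, and Yang~\cite{HMY} showed that the best one-pass
semi-streaming factor for monotone submodular matching on simple graphs lies
between $3$ and $4.525$. Their upper bound uses continuous greedy, two
matching samplers, and inequalities checked by computer on $27{,}648$
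intervals. We give a short proof that can be checked by hand. It yields the
factor $4.525$ with room to spare: our algorithm achieves $4.5$, in
expectation and with high probability, in polynomial time and
$O((\nu+1)\log n)$ words, where $\nu$ is the matching number. The main step is
a vertex potential that weights sorted local-ratio levels geometrically.

We also shorten the proof of the lower bound of $3$. It starts from the same
hard instances for cardinality matching, but needs no vertex copies and only
one sampling step.
\end{abstract}

\section{Introduction}

Maximum submodular matching asks for a one-to-one assignment whose parts have
diminishing returns. When ads are assigned to slots, for instance, a viewer
reached twice counts only once, so the worth of a placement depends on the
other placements. Formally, we are given a graph $G=(V,E)$ and a function
$f:2^E\to\mathbb R_{\ge0}$. Write $f(e\mid A)=f(A\cup\{e\})-f(A)$. We assume
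that $f$ is \emph{monotone} and \emph{submodular}, that is,
$f(e\mid A)\ge f(e\mid B)\ge0$ whenever $A\subseteq B$. We seek a matching of
largest value.

In the one-pass semi-streaming model the edges are read once, and memory is
nearly linear in the number of vertices. For additive $f$, Paz and
Schwartzman~\cite{PS} achieve the factor $2+\varepsilon$, and Assadi, Jiang,
and Xiang~\cite{AJX2} rule out every factor below $2$. For submodular $f$, the
factor $7.75$ of Chakrabarti and Kale~\cite{CK} was lowered to $3+2\sqrt2$ by
Levin and Wajc~\cite{LW}, and then to $4.525$ by Hajiaghayi, Monemizadeh, and
Yang~\cite{HMY}. The last paper also proves a lower bound of $3$. We give
simpler proofs of both of its main theorems. Table~\ref{tab:bounds} lists the
bounds.

\begin{table}[htbp]
\centering\small
\caption{One-pass bounds for monotone submodular matching.}
\label{tab:bounds}
\begin{tabular}{@{}lll@{}}
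\toprule
Result & Factor & Remarks\\
\midrule
\multicolumn{3}{@{}l}{\emph{Algorithms on simple graphs}}\\
Chakrabarti and Kale~\cite{CK} & $7.75$ & Deterministic\\
Levin and Wajc~\cite{LW} & $3+2\sqrt2$ & Deterministic\\
Hajiaghayi et al.~\cite{HMY} & $4.525$ & Randomized, $O((\nu+1)\log^2n)$ words\\
This work (Thm.~\ref{thm:upper}) & $4.5$ & Randomized, $O((\nu+1)\log n)$ words\\
\midrule
\multicolumn{3}{@{}l}{\emph{Lower bounds}}\\
Feldman et al.~\cite{FNSZ} & $2.692$ & Bipartite multigraphs\\
Hajiaghayi et al.~\cite{HMY} & $3$ & Simple bipartite graphs (reproved in Thm.~\ref{thm:lower})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our results}

Let $n=\max\{2,|V|\}$, let $\nu$ be the largest size of a matching, and let
$\OPT$ be the largest value of a matching. The model is that of~\cite{HMY}.

\paragraph{Adversary.}
The graph, the function $f$, and the arrival order are chosen without
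knowledge of the algorithm's random bits.

\paragraph{Value-oracle access.}
The algorithm may ask for $f(A)$ whenever all edges of $A$ have arrived. On
every run it must output a matching of arrived edges. Query workspace counts
as memory. In the upper bound, a word holds $O(\log n)$ bits or one oracle
value. Our algorithm keeps only $O(1)$ oracle values at a time.

\begin{theorem}[One-pass algorithm]\label{thm:upper}
Fix $c>0$. There is a randomized one-pass algorithm that, on every simple
graph, uses $O((\nu+1)\log n)$ words, polynomial time, and polynomially many
value queries, and outputs a matching $M$ with
\[
 \Ex{f(M)}\ge\frac{\OPT}{4.5}
 \qquad\text{and}\qquad
 \Pr\!\left[f(M)\ge\frac{\OPT}{4.5}\right]\ge1-n^{-c}.
\]
It is told neither $\nu$ nor the range of $f$.
\end{theorem}

This implies \cite[Theorem~1.1]{HMY}. The proof uses no linear programming,
continuous greedy, Shearer distribution, or numerical certificate. Apart from
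standard probability inequalities, it quotes only the Jerrum--Sinclair sampler
for matchings, which~\cite{HMY} also uses.

The second statement is \cite[Theorem~1.2]{HMY}. Like the original proof, ours
quotes the cardinality-matching construction of~\cite{AJX1,AJX2}.

\begin{theorem}[One-pass lower bound]\label{thm:lower}
Fix $1\le R<3$, $a\ge0$, and $0<\pi\le1$. For every randomized one-pass
algorithm with $O(n\log^an)$ words of $O(\log n)$ bits, there is a simple
bipartite input on which its output $M$ has $\Pr[f(M)\ge\OPT/R]<\pi$, and one
on which $\Ex{f(M)}<\OPT/R$. These inputs have $f(\varnothing)=0$,
$\nu=\Theta(n)$, and exact oracle values of $O_R(1)$ words. The statement
holds even if the algorithm is told the numbers of vertices and edges.
\end{theorem}

\subsection{Related work}

Our upper bound keeps several ideas of~\cite{HMY}. Weights are measured
against a sparse random sample of the stored edges. The output has one part
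chosen for its value on top of that sample and one part chosen by the recorded
weights. The second part is rounded with a Gibbs distribution.
Inequalities~\eqref{eq:history} and~\eqref{eq:deletion} and the hybrid
argument in Lemma~\ref{lem:round} have counterparts there, and we prove the
forms we need. See also Qiu and Singla~\cite{QS} on comparisons with
independent rounding, and Kahn and Kim~\cite{KK} on unmatched vertices of
random matchings in regular graphs.

The streaming rule combines two older tools. The first is the local-ratio
stack~\cite{PS}, in the version with several slots per vertex that Huang and
Sellier~\cite{HS} designed for $b$-matching. The second is the exponentially
weighted threshold of Feldman, Korula, Mirrokni, Muthukrishnan, and
P\'al~\cite{FKMMP}, which Spaeh, Ene, and Nguyen~\cite{SEN} applied to
submodular objectives. Our contribution is to apply such a threshold to
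local-ratio levels instead of edge weights (Lemma~\ref{lem:potential}). The
resulting slack lets a greedy step with scaled costs, in the manner of
Nikolakaki, Ene, and Terzi~\cite{NET}, replace the fractional optimization
of~\cite{HMY}.

For a single matroid, accepting elements fractionally gives a factor of about
$3.146$~\cite{CHJKT,FLNSZ}. Hajiaghayi, Mittal, and Monemizadeh~\cite{HMM}
recently gave a computer-assisted proof that this is nearly optimal, already
for partition matroids. We do not use these results. Our lower bound follows
the plan of~\cite{HMY}, including their count of the edges that a memory state
certifies and their version of the objective of Feldman et al.~\cite{FNSZ}.

Section~\ref{sec:overview} sketches both proofs, and
Sections~\ref{sec:upper} and~\ref{sec:lower} give them in full.

\section{Overview of the proofs}\label{sec:overview}

\subsection{The upper bound: a potential on sorted slots}

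Think of each accepted edge as taken to the extent $1/K$, for a large constant
$K$. A vertex then has room for $K$ edges. We give it $K$ slots and run local
ratio on the slots. Unwinding the stack gives a subgraph of degree at most $K$
whose weight is at least the sum of the local-ratio gains.

An edge is accepted if its weight exceeds the sum of its endpoint potentials.
In~\cite{HMY} the state of a vertex is one number, and the two endpoints rise
at rates found numerically. Our potential is a sum of the sorted slot levels
with geometric coefficients. Moving the lowest slot to the top shifts the
others by one position, which multiplies their terms by a fixed ratio. The
increase in potential therefore has a linear upper bound. When we add the
bounds at the two endpoints to the weight of the edge, only a multiple of the
gain remains, however unequal the endpoints are.

The potentials pay for the rejected edges of the optimum. An accepted edge can
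be worth much more than its potentials, and one greedy matching on the stored
edges pays for this excess. Finally we round the subgraph of degree at most
$K$ on the remaining vertices. All its edges have the same mass, so it is
enough to study a Gibbs matching with a single activity on a regular graph.

\subsection{The lower bound: one hidden matching per stage}

Each stage hides a matching, and a small memory can recover only about half as
many edges as that matching has. The objective discounts later stages for
every chosen edge that is not distinguished. In~\cite{HMY} the distinguished
edges are specified by a second secret, a label, which requires vertex copies
and a second sampling step. We distinguish the edges of the hidden matching
itself. One counting argument then bounds both the size of the output and its
number of distinguished edges.

\section{The upper-bound algorithm and its analysis}\label{sec:upper}

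\subsection{Notation and the algorithm}

We assume $f(\varnothing)=0$, since a guarantee for $f-f(\varnothing)$ implies
the same guarantee for $f$. For a vector $x$ and a set $A$ of indices, write
$x(A)=\sum_{i\in A}x_i$. For a matching $T$, let $V(T)$ be its set of
endpoints. Put
\[
 \beta=0.91,\qquad\omega=1.29,\qquad\rho=1+\beta+2\omega=4.49 .
\]
Let $K$ be a large constant power of four, $p=1/K$, and $r=1+\beta p$. The
constants are chosen so that
\begin{equation}\label{eq:constants}
 \omega(r^K-1)\ge1+\beta
 \qquad\text{and}\qquad
 \rho(1-1/\omega)\ge1 .
\end{equation}
The first inequality holds for large $K$ because $r^K\to e^{0.91}>2.483$ and
$1.29\cdot1.483>1.91$. The second says $4.49\cdot0.29\ge1.29$.

\paragraph{Estimates.}
Until Section~\ref{sec:finish}, suppose that we know a number $\tau>0$ with
\begin{equation}\label{eq:scale}
 \tau\le\max_{e\in E}f(\{e\})\le n^4\tau,
\end{equation}
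and put $\delta=\tau/n^3$. Let $R_p(S)$ contain each element of $S$
independently with probability $p$. To \emph{estimate}
$\Ex{f(e\mid A\cup R_p(S))}$, average $n^{15}$ fresh samples, each rounded
down to a multiple of $\delta/4$, and round the average to a nearest multiple
of $\delta$. The samples lie in $[0,n^7\delta]$, so the estimate always lies
in $\{0,\delta,\dots,n^7\delta\}$. By Hoeffding's inequality, its error
exceeds $\delta$ with probability at most $2e^{-n/8}$, whatever happened
earlier.

The algorithm makes $O(n^3)$ estimates. Call a run \emph{accurate} if all
their errors are at most $\delta$. This has probability $1-e^{-\Omega(n)}$. We
write $x\lesssim y$ for $x\le y+O(n^2\delta)$, and $x\approx y$ if this holds
in both directions. Note that $n^2\delta\le\OPT/n$.

\paragraph{Slots and potentials.}
Each vertex has $K$ \emph{slots}. Each slot has a \emph{level}, initially
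zero. If the levels at $v$ are $\ell_1\le\dots\le\ell_K$, define
\begin{equation}\label{eq:phi}
 \alpha_v=\ell_1,\qquad
 \phi_v=p\,\omega\sum_{i=1}^Kr^{K-i}\ell_i .
\end{equation}
We call $\phi_v$ the \emph{potential} of $v$. Levels are stored only at the
endpoints of accepted edges.

\begin{algorithm}[H]
\caption{One-pass submodular matching with a known scale}\label{alg}
\textbf{During the stream.} Start with $S=\varnothing$. When $e=uv$ arrives:
\begin{enumerate}[nosep]
\item Let $w_e$ be an estimate of $\Ex{f(e\mid R_p(S))}$.
\item If $w_e>\phi_u+\phi_v$, append $e$ to $S$ with \emph{gain}
 $\gamma_e=w_e-\alpha_u-\alpha_v$. Assign $e$ to a lowest slot of $u$ and a
 lowest slot of $v$, and raise both levels by $\gamma_e$.
\end{enumerate}
\textbf{After the pass.} Write $h(A)=\Ex{f(A\cup R_p(S))}$ and start with
$T=B=\varnothing$.
\begin{enumerate}[nosep,start=3]
\item For each $e=uv\in S$ that avoids $V(T)$, compute its \emph{surplus}: an
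 estimate of $h(e\mid T)$, minus $\phi_u+\phi_v$. If some surplus is positive,
 add an edge of largest surplus to $T$ and repeat this step.
\item Scan the edges of $S$ that avoid $V(T)$, from last to first. Add an edge
 to $B$ if it shares no slot with an edge already in $B$.
\item Round $B$ to a matching (Section~\ref{sec:round}) and return its union
 with $T$.
\end{enumerate}
\end{algorithm}

\subsection{Bounds obtained from the pass}

The three lemmas here hold on every run. Write $\Gamma=p\,\gamma(S)$ for the
scaled total gain.

\begin{lemma}[Stored edges]\label{lem:space}
All gains are positive, and $|S|=O(\nu\log n)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:constants} and~\eqref{eq:phi},
$\phi_v\ge p\omega\alpha_v(r^K-1)/(r-1)\ge(1+1/\beta)\alpha_v$. An accepted
edge $e=uv$ therefore has $\gamma_e>(\alpha_u+\alpha_v)/\beta\ge0$. It makes
the levels of its two slots positive and multiplies each previously positive
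one by more than $1+1/\beta$. Levels are multiples of $\delta$, and the new
level at $u$ is $w_e-\alpha_v\le n^7\delta$. Hence each slot receives
$O(\log n)$ edges. Every edge meets one of the $2\nu$ endpoints of a maximum
matching.
\end{proof}

The next lemma is the main step. The gains pay for the weights and the
potentials together.

\begin{lemma}[Growth of the potentials]\label{lem:potential}
Potentials never decrease, and at the end of the pass
$p\,w(S)+\phi(V)\le\rho\,\Gamma$.
\end{lemma}
\begin{proof}
The coefficients in~\eqref{eq:phi} decrease with $i$. So among all orderings
of the levels, the increasing one gives the smallest sum. As a minimum of
increasing functions of the levels, $\phi_v$ never decreases.

Suppose $e=uv$ is accepted. We bound the new potential $\phi_v'$ by using the
ordering $\ell_2,\dots,\ell_K,\ell_1+\gamma_e$:
\[
 \phi_v'\le r\phi_v-p\omega(r^K-1)\alpha_v+p\omega\gamma_e
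 \le\phi_v+p\bigl[\beta\phi_v-(1+\beta)\alpha_v+\omega\gamma_e\bigr].
\]
Add the same bound for $u$, and use $\phi_u+\phi_v<w_e$. This gives
\[
 pw_e+(\phi_u'-\phi_u)+(\phi_v'-\phi_v)
 \le p\bigl[(1+\beta)(w_e-\alpha_u-\alpha_v)+2\omega\gamma_e\bigr]
 =p\rho\gamma_e .
\]
Now sum over $e\in S$.
\end{proof}

From here on $\phi$ denotes the final potentials, and $\Phi=\phi(V(T))$.

\begin{lemma}[Unwinding]\label{lem:unwind}
The graph $B$ has maximum degree at most $K$, and
$p\,w(B)\ge\Gamma-\Phi/\omega$.
\end{lemma}
\begin{proof}
The degree bound holds because $B$ uses each slot at most once. A level is the
total gain of the edges assigned to its slot. Thus
$w_e=\gamma_e+\alpha_u+\alpha_v$ pays for the gain of $e$ and the gains of all
earlier edges in its two slots. Every edge scanned in Step~4 lies in $B$ or
shares a slot with a later edge of $B$. Hence $w(B)$ is at least the total
gain of the edges that avoid $V(T)$. The edges at a vertex $v$ have total gain
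$\sum_i\ell_i\le\phi_v/(p\omega)$. Subtract this from $\gamma(S)$ for each
$v\in V(T)$.
\end{proof}

\subsection{Comparison with the optimum}

\begin{lemma}[Value before rounding]\label{lem:value}
For the sets $T$ and $B$ of any accurate run,
$\OPT\lesssim\rho\,\Ex{f(T\cup R_p(B))}$.
\end{lemma}
We bound both sides in terms of the same three nonnegative quantities.
\begin{proof}
Let $Y\ge0$ be the sum of the surpluses with which the edges of $T$ were
chosen. Let $R=R_p(S)$, and let $R_{<e}$ consist of its edges that arrived
before $e$. Telescoping in arrival order gives
$h(\varnothing)=p\sum_{e\in S}\Ex{f(e\mid R_{<e})}\approx p\,w(S)$.
Telescoping over the greedy steps then gives
\begin{equation}\label{eq:hT}
 h(T)\approx p\,w(S)+\Phi+Y .
\end{equation}

Let $y_v$ be the surplus of the edge of $T$ at $v$, or zero if there is none.
The function $h$ is monotone and submodular, and every $e=uv\in E$ satisfies
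\[
 h(e\mid T)\le\phi_u+\phi_v+y_u+y_v+\delta .
\]
Indeed, if $e$ was rejected, then
$h(e\mid T)\le\Ex{f(e\mid R_{<e})}\le w_e+\delta\le\phi_u+\phi_v+\delta$. If
$e\in S$ avoids $V(T)$, its last surplus was not positive. Otherwise, consider
the first edge added to $T$ that meets $e$. At that step $e$ was a candidate,
so its surplus was at most $\max\{y_u,y_v\}$, and its marginal value has not
increased since.

Sum over an optimal matching $M^*$, and apply~\eqref{eq:hT} and
Lemma~\ref{lem:potential}:
\begin{equation}\label{eq:opt}
 \OPT\le h(T\cup M^*)\lesssim h(T)+\phi(V)+2Y\lesssim\rho\,\Gamma+\Phi+3Y .
\end{equation}

Next, add the edges of $R\setminus B$ to $T\cup(R\cap B)$ in arrival order.
When $e$ is added, all of $R_{<e}$ is already present. Therefore
\begin{equation}\label{eq:history}
 h(T)-\Ex{f(T\cup R_p(B))}
 \le p\sum_{e\in S\setminus B}\Ex{f(e\mid R_{<e})}
 \approx p\,w(S\setminus B).
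\end{equation}
With~\eqref{eq:hT} and Lemma~\ref{lem:unwind}, this yields
\begin{equation}\label{eq:alg}
 \Ex{f(T\cup R_p(B))}\gtrsim p\,w(B)+\Phi+Y\ge\Gamma+(1-1/\omega)\Phi+Y .
\end{equation}
Compare~\eqref{eq:opt} and~\eqref{eq:alg} term by term, using
$\rho(1-1/\omega)\ge1$ and $\rho\ge3$.
\end{proof}

\subsection{Rounding to one matching}\label{sec:round}

Put $\lambda=K^{-1/2}$. A \emph{Gibbs matching} of a graph is a random
matching $N$ drawn with probability proportional to $\lambda^{|N|}$. For an
edge $e$, let $N^e$ consist of the edges of $N$ that share no endpoint with
$e$. We show that, in a $K$-regular graph, revealing $N^e$ rarely pushes the
probability of $e$ much below $p$. Write $x_+=\max\{x,0\}$.

\begin{lemma}[Conditional edge probabilities]\label{lem:gibbs}
Let $N$ be a Gibbs matching of a simple $K$-regular graph $H$, let $e$ be an
edge of $H$, and put $q_e=\Pr(e\in N\mid N^e)$. Then
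$\Ex{(p-q_e)_+}\le\varepsilon_Kp$, where $\varepsilon_K$ depends only on $K$
and tends to zero as $K\to\infty$.
\end{lemma}
The proof bounds the variance and the mean of the number $Z_v$ of unmatched
neighbors of a vertex $v$. All $o(1)$ terms in it depend only on $K$.
\begin{proof}
Let $a_v^J$ be the probability that $v$ is unmatched in a Gibbs matching of a
graph $J$. We prove by induction on the number of vertices that
\begin{equation}\label{eq:deletion}
 \sum_{u\ne v}\bigl|a_u^J-a_u^{J-v}\bigr|\le1-a_v^J .
\end{equation}
Given that $v$ is unmatched, we have a Gibbs matching of $J-v$. Given that $v$
is matched to $x$, the other edges form a Gibbs matching of $J-v-x$. In the
second case the conditional unmatched probabilities on $J-v$ differ from
$a^{J-v}$ by $a_x^{J-v}$ at $x$. By induction, they differ by at most
$1-a_x^{J-v}$ in total elsewhere. So the $\ell_1$ distance is zero in the
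first case and at most one in the second. Averaging
proves~\eqref{eq:deletion}.

\emph{Variance.} Write $a_v=a_v^H$, and let $X_v$ indicate that $v$ is
unmatched in $N$. For $u\ne v$ we have
$\operatorname{Cov}(X_u,X_v)=a_v(a_u^{H-v}-a_u)$. By~\eqref{eq:deletion},
\[
 \sum_u|\operatorname{Cov}(X_u,X_v)|\le2a_v(1-a_v)\le1/2,
\]
including the term $u=v$. Hence $\operatorname{Var}(Z_v)\le K/2$ for every $v$.

\emph{Mean.} Classifying matchings by their edge at $v$ gives
$1/a_v=1+\lambda\sum_{u\sim v}a_u^{H-v}$. By~\eqref{eq:deletion}, this is
within $\lambda$ of $1+\lambda\sum_{u\sim v}a_u$. Apply it at vertices
attaining $a=\max_va_v$ and $b=\min_va_v$ to get
\[
 (1-\lambda)a+\lambda Kab\le1\le(1+\lambda)b+\lambda Kab .
\]
Thus $a\le(1+o(1))b$ and $ab\le1/(\lambda K)=K^{-1/2}$. It follows that
$\Ex{Z_v}\le Ka\le(1+o(1))K^{3/4}$.

\emph{Conclusion.} Let $e=uv$. By Chebyshev's inequality with deviation
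$K^{2/3}$, both $Z_u$ and $Z_v$ are at most $(1+o(1))K^{3/4}$, except with
probability $K^{-1/3}$. Let $d_u$ and $d_v$ count the neighbors of $u$ and of
$v$ in $H-u-v$ that $N^e$ leaves unmatched. Then $d_u\le Z_u+2$ and
$d_v\le Z_v+2$. Given $N^e$, the rest of $N$ is either $e$, or at most one
edge to such a neighbor from each of $u$ and $v$. Since $H$ is simple, outside
the exceptional event we have
\[
 q_e\ge\frac{\lambda}{\lambda+(1+\lambda d_u)(1+\lambda d_v)}
 \ge\frac{K^{-1/2}}{(1+o(1))K^{1/2}}=(1-o(1))p .
\]
On the exceptional event, use $(p-q_e)_+\le p$.
\end{proof}

\begin{lemma}[Comparison with independent sampling]\label{lem:round}
For $H$ and $N$ as above, every nonnegative monotone submodular function $g$
on the edges of $H$ satisfies $\Ex{g(N)}\ge(1-\varepsilon_K)\Ex{g(R_p(H))}$.
\end{lemma}
\begin{proof}
Order the edges, and draw $R=R_p(H)$ independently of $N$. Replacing $R$ by
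$N$ one coordinate at a time gives
\[
 \Ex{g(N)}-\Ex{g(R)}
 =\sum_e\Ex{(\mathbf1_{e\in N}-p)\,g(e\mid N_{<e}\cup R_{>e})}.
\]
In the term for $e$, replace the marginal by
$\Delta_e=g(e\mid N^e_{<e}\cup R_{>e})$. This changes nothing when $e\in N$.
When $e\notin N$, it can only raise the marginal, and so can only lower the
term. Now $\Delta_e$ is determined by $N^e$ and $R$, and
$0\le\Delta_e\le g(e\mid R_{>e})$. By Lemma~\ref{lem:gibbs} and independence,
the term is at least
\[
 \Ex{(q_e-p)\Delta_e}\ge-\varepsilon_Kp\,\Ex{g(e\mid R_{>e})}.
\]
Finally, $p\sum_e\Ex{g(e\mid R_{>e})}=\Ex{g(R)}-g(\varnothing)\le\Ex{g(R)}$.
\end{proof}

We sample with the following classical result.

\begin{proposition}[Jerrum and Sinclair~\cite{JS}; see also~\cite{Sin}]
\label{prop:js}
Fix a rational $\lambda\in(0,1]$. For a graph with $m$ vertices, there is an
explicit Markov chain on matchings whose steps insert, delete, or exchange at
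most one edge. Started from the empty matching, it is within total variation
distance $\eta$ of a Gibbs matching after
$\operatorname{poly}(m,\log(1/\eta))$ steps.
\end{proposition}

\paragraph{Step 5.}
First extend $B$ to a simple $K$-regular graph $H$. To do so, take two
disjoint copies of the current graph and join the two copies of each vertex of
degree below $K$. At most $K$ such doublings suffice, so $H$ has size
$O(|B|)$. Sample $N$ on $H$ by Proposition~\ref{prop:js} with $\eta=1/n$. This
needs memory only for $H$, the current matching, and a counter. Return
$M=T\cup(N\cap B)$, which is a matching because $B$ avoids $V(T)$.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:finish}

Fix $K$ so that~\eqref{eq:constants} holds and $\varepsilon_K\le10^{-4}$. If
$n$ is below a constant depending on $c$, store the graph and solve the
problem exactly. We may therefore assume that $n$ is large.

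\paragraph{A known scale.}
Suppose~\eqref{eq:scale} holds, and condition on an accurate run of
Steps~1--4. Apply Lemma~\ref{lem:round} to $g(A)=f(T\cup(A\cap B))$, and then
apply Lemma~\ref{lem:value}. Since $0\le f(M)\le\OPT$, the sampling error
costs at most $\OPT/n$. We obtain
\[
 \Ex{f(M)}\ge\Bigl(\frac{1-10^{-4}}{4.49}-O(1/n)\Bigr)\OPT
 \ge\frac{\OPT}{4.491}.
\]
Using $f(M)\le\OPT$ again, the event $f(M)\ge\OPT/4.495$ has probability at
least $1/4.491-1/4.495$. Run Step~5 independently $n$ times and keep the best
matching. Allowing for inaccurate runs, its value is at least $\OPT/4.495$
with probability $1-e^{-\Omega(n)}$.

Weights, levels, and sums of samples are polynomially bounded integer
multiples of $\delta/4$. Potentials are fixed rational combinations of levels.
Each of these numbers therefore takes $O(\log n)$ bits relative to $\tau$.
Every query is a subset of $S$ plus at most one edge. By
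Lemma~\ref{lem:space}, the space is $O((\nu+1)\log n)$ words on every run. The
time and the number of queries are polynomial.

\paragraph{An unknown scale.}
At the first edge with $f(\{e\})>0$, start a copy of Algorithm~\ref{alg} with
$\tau=f(\{e\})$. If there is no such edge, return $\varnothing$. Start a new
copy in the same way whenever an arriving edge has value more than $n^2$ times
the latest scale. Discard a copy of scale $\tau$ as soon as an edge of value
above $n^4\tau$ arrives. Successive scales differ by a factor above $n^2$, so
at most two copies are alive at once. The newest copy is always alive.

After the pass, finish the oldest live copy. The suffix of the stream that it
has read satisfies~\eqref{eq:scale}. If it is the first copy, it has missed
only edges of value zero. Otherwise its predecessor, of scale $\tau'$, was
discarded, so $\OPT>n^4\tau'$. Each missed edge then has value at most
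$n^2\tau'<\OPT/n^2$. By submodularity, the suffix contains a matching of value
at least $(1-1/n)\OPT$.

The output thus has value at least $(1-1/n)\OPT/4.495$ with probability
$1-e^{-\Omega(n)}$. For large $n$, this gives both guarantees. \qed

\section{A lower bound of three on simple bipartite graphs}\label{sec:lower}

The notation of this section is independent of Section~\ref{sec:upper}.

\subsection{The graph construction}

We use the blueprint expansion of Assadi, Jiang, and Xiang
\cite[Claims~4.6--4.7, Proposition~4.10, Lemma~5.3]{AJX1}, applied to the
blueprints of \cite[Theorem~3]{AJX2}. We state its properties in the form
collected in \cite[Section~4.1]{HMY}.

\begin{proposition}[\cite{AJX1,AJX2}]\label{prop:ajx}
For every $\eta>0$ there is an integer $P$ with the following property. For
infinitely many $N$, there are $t=N^{\Omega(1/\log\log N)}$ and a simple
bipartite graph on $N+N$ vertices, determined by a uniformly random
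$J\in[t]^P$, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item Its edges are partitioned into phases $E_1,\dots,E_P$. The set $E_j$
 depends only on $J_{<j}$, and $|E_j|$ does not depend on $J$.
\item It contains a matching $Q=Q(J)$ whose size does not depend on $J$ and
 lies in $[(2/3-\eta)N,\,2N/3]$.
\item Given any value of $J_{<j}$, each $e\in E_j$ has both endpoints in
 $V(Q)$ with probability at most $P/t$.
\end{enumerate}
\end{proposition}

A \emph{stage} is this graph with one more phase. Call a vertex outside $V(Q)$
\emph{exposed}. Add $N$ new vertices to each side, and index the old and the
new vertices of each side by $\mathbb Z_N$. The phase $E_{P+1}$ joins every
exposed old vertex to all new vertices on the other side.

Draw $J_{P+1}\in\mathbb Z_N$ uniformly and independently. Extend $Q$ to a
matching $Q^*$ by joining each exposed old vertex $v$ to the new vertex
$v+J_{P+1}$ on the other side. Put $U=|Q^*|=2N-|Q|$, and write the number
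$2N-2|Q|$ of exposed old vertices as $cU$. Then $1/2\le c\le1$, and $c\to1/2$
as $\eta\to0$.

Call an edge \emph{special} if it lies in $Q^*$ or has both endpoints in
$V(Q)$. Every other edge contains an exposed old vertex. Hence a matching has
at most $cU$ nonspecial edges in the stage. Moreover, for every $j\le P+1$ and
$e\in E_j$,
\begin{equation}\label{eq:rare}
 \Pr(e\text{ is special}\mid J_{<j})\le\theta:=\max\{P/t,\,1/N\}.
\end{equation}

The stream consists of $k$ independent, vertex-disjoint stages, numbered
$k,k-1,\dots,1$ in order of arrival. Within a stage the phases arrive in
order. Each phase lists its edges lexicographically and withholds those in an
independent, uniformly random set of $\lceil\xi|E_j|\rceil$ positions. The
constants $k$ and $0<\xi\le1/2$ are chosen below.

The graph is simple and bipartite. It has $n=4kN$ vertices and a fixed number
of edges. The last phase of a stage delivers $\Omega(N^2)$ edges and has
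maximum degree at most $N$. So $\nu=\Theta(n)$ on every outcome.

\subsection{The submodular objective}

We define the objective on all edges, withheld or not. For a set $A$, let
$g_iU$ and $b_iU$ be the numbers of its stage-$i$ edges inside and outside
that stage's matching $Q^*$. Put
\[
 D_0=0,\qquad
 D_i=\bigl((1-b_i/i)_+\,(1+D_{i-1})-g_i\bigr)_+,\qquad
 f(A)=k-D_k .
\]
This is the objective of~\cite{FNSZ,HMY}, written in terms of the value still
missing. Its values are multiples of $1/(k!\,U^k)$ in $[0,k]$, so they fit in
$O(k)$ words.

\begin{lemma}[Properties of the objective]\label{lem:objective}
The function $f$ is monotone and submodular, and $f(\varnothing)=0$. Moreover:
\begin{enumerate}[label=(\roman*),nosep]
\item If $A$ lies in stages $k,\dots,i$, then $f(A)$ is determined by its
 number of stage-$i$ edges and the counts $g_j,b_j$ for $j>i$.
\item If $A$ lies in the union of the matchings $Q^*$, then $f(A)=|A|/U$.
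\item A matching with $Z$ special edges has value at most $L+Z/U$, where
 $L=c(k+1)/(1+c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a set function $X$ \emph{good} if, for each $e$, the drop
$\partial_eX(A)=X(A)-X(A\cup\{e\})$ is nonnegative and nonincreasing in
$A\not\ni e$. Sums of good functions are good. The identities
\begin{align*}
 \partial_e(X_+)(A)&=\min\{X(A)_+,\ \partial_eX(A)\},\\
 \partial_e(XX')(A)&=X(A)\,\partial_eX'(A)+X'(A\cup\{e\})\,\partial_eX(A)
\end{align*}
show that positive parts of good functions, and products of nonnegative good
functions, are good. By induction each $D_i$ is good. Hence $f$ is monotone
and submodular. Also $D_i(\varnothing)=i$, so $f(\varnothing)=0$.

In case (i) we have $D_{i-1}=i-1$, so $D_i=(i-b_i-g_i)_+$. This proves (i),
and it shows that each singleton has value $1/U$. In case (ii) we have $b_i=0$
and $g_i\le1$, so $D_i=D_{i-1}+1-g_i$.

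For (iii), delete the special edges. By submodularity this loses at most
$Z/U$. Now $g_i=0$ and $b_i\le c$, so $D_i\ge(1-c/i)(1+D_{i-1})$. Induction
gives $D_i\ge(i-c)/(1+c)$, and therefore $k-D_k\le L$.
\end{proof}

\subsection{Bounding the number of special edges}

\begin{lemma}[Special edges in the output]\label{lem:special}
The number $Z$ of special edges output by an algorithm with $s$ bits of memory
satisfies $\Ex Z\le k(P+1)\theta s/\xi$.
\end{lemma}
\begin{proof}
Fix the random bits that the algorithm uses at each position of the stream.
Consider phase $j$ of some stage. Condition on all earlier stages, on
$J_{<j}$, and on the positions withheld in earlier phases. This fixes $E_j$.
By Lemma~\ref{lem:objective}(i), it also fixes the answer to every query that
is legal before the phase ends. So the memory state $Y$ at the end of the
phase is a function of the set $X\subseteq E_j$ of edges that arrived.

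For a reachable state $y$, let $C(y)$ be the intersection of all sets $X$ that
lead to $y$. Replace $X$ by another set leading to the same state, and keep
all other random choices. This changes neither $f$ nor the rest of the stream,
so it does not change the output. Since the output always consists of arrived
edges, its edges from $E_j$ lie in $C(Y)$.

We have $\Pr(Y=y)\le\Pr(C(y)\subseteq X)\le e^{-\xi|C(y)|}$. Summing over the
states gives $\Ex{e^{\xi|C(Y)|}}\le2^s$, so $\Ex{|C(Y)|}\le s/\xi$ by Jensen's
inequality. The set $C(Y)$ is independent of $J_{\ge j}$. By~\eqref{eq:rare},
it contains at most $\theta s/\xi$ special edges in expectation. Sum over the
$k(P+1)$ phases.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

As $\eta\to0$, we have $L\to(k+1)/3$. Since $R<3$, we can choose $k$ and then
$\eta$, depending only on $R$, so that $R(L+1)<k-1$. Put $\xi=\pi/(2k)$.

Let $W$ count the withheld edges of the $k$ matchings $Q^*$. An edge of $E_j$
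is withheld with probability at most $\xi+1/|E_j|$, so
$\Ex W\le k(\xi U+P+1)$. Also $s=O(N\log^{a+1}N)$, while $1/\theta$ grows
faster than every power of $\log N$. Lemma~\ref{lem:special} therefore gives
$\Ex Z=o(U)$.

If $W<U$ and $Z<U$, then Lemma~\ref{lem:objective} gives
$\OPT>k-1>R(L+1)>R\,f(M)$. By Markov's inequality,
\[
 \Pr[f(M)\ge\OPT/R]\le\frac{\Ex W+\Ex Z}{U}\le\frac\pi2+o(1).
\]
For large $N$, some fixed input thus has success probability below $\pi$.

For the claim about expectations, apply this with any $R'\in(R,3)$ and
$\pi=1/R-1/R'$. On the resulting input,
$\Ex{f(M)}<\pi\OPT+\OPT/R'=\OPT/R$. \qed

\section{Extensions}

The capacity reduction of \cite[Proposition~5.2]{HMY} carries the factor $4.5$
over to monotone $b$-matching. We do not treat the nonmonotone extension of
that paper. In another direction, the second inequality
in~\eqref{eq:constants} comes from choosing $T$ greedily, and exhaustive
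search avoids it.

\begin{proposition}
Without the bounds on time and queries, Theorem~\ref{thm:upper} holds with the
factor $4.15$.
\end{proposition}
\begin{proof}
Take $\beta=1.147$ and $\omega=1$, so that $\rho=4.147$. The first inequality
in~\eqref{eq:constants} holds for large $K$ because $e^{1.147}>3.148$. In
Step~3, go through all matchings $T\subseteq S$ and keep one that maximizes
the estimate $Y$ of $h(T)-h(\varnothing)-\phi(V(T))$, computed from estimated
marginals. The empty matching shows that $Y\ge0$. With $n^2$ times as many
samples, all estimates are still accurate with probability
$1-e^{-\Omega(n)}$.

Let $M^*$ be an optimal matching and $O=M^*\cap S$. The rejected edges of
$M^*$ avoid $V(O)$, so
\[
 \OPT\lesssim h(O)+\phi(V)-\phi(V(O))
 \lesssim p\,w(S)+\phi(V)+Y\le\rho\,\Gamma+Y .
\]
The right side of~\eqref{eq:alg} is now $\Gamma+Y$. Thus
Lemma~\ref{lem:value} still holds. Finish as in Section~\ref{sec:finish}, with
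$4.148$ and $4.149$ in place of $4.491$ and $4.495$.
\end{proof}

\section{Open questions}

The best one-pass factor remains unknown. Lemma~\ref{lem:potential} needs only
the first inequality in~\eqref{eq:constants}, which permits any $\rho$ above
$\min_{\beta>0}(1+\beta)\coth(\beta/2)$, or about $3.91$. Our factors are
larger because an edge of $T$ takes all slots of its endpoints, including the
highest ones. Can the stored edges of the optimum be paid for without this
loss? It would also be interesting to reach $4.5$ deterministically, or with
few queries per edge.

\begin{thebibliography}{CHJKT18}\small

\bibitem[AJX26a]{AJX1}
S.~Assadi, M.~Jiang, and M.~Xiang. Semi-streaming matching in a single pass I:
A new framework for lower bounds via blueprints. In \emph{STOC}, 2026.
arXiv:2607.14644.

\bibitem[AJX26b]{AJX2}
S.~Assadi, M.~Jiang, and M.~Xiang. Semi-streaming matching in a single pass
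II: Greedy is optimal. arXiv:2607.14656, 2026.

\bibitem[CHJKT18]{CHJKT}
T.-H.~H. Chan, Z.~Huang, S.~H.-C. Jiang, N.~Kang, and Z.~G. Tang. Online
submodular maximization with free disposal. \emph{ACM Transactions on
Algorithms}, 14(4), 2018.

\bibitem[CK15]{CK}
A.~Chakrabarti and S.~Kale. Submodular maximization meets streaming:
Matchings, matroids, and more. \emph{Mathematical Programming}, 154:225--247,
2015.

\bibitem[FKMMP09]{FKMMP}
J.~Feldman, N.~Korula, V.~Mirrokni, S.~Muthukrishnan, and M.~P\'al. Online ad
assignment with free disposal. In \emph{WINE}, 2009.

\bibitem[FLNSZ22]{FLNSZ}
M.~Feldman, P.~Liu, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen. Streaming
submodular maximization under matroid constraints. In \emph{ICALP}, 2022.
arXiv:2107.07183.

\bibitem[FNSZ22]{FNSZ}
M.~Feldman, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen. Submodular
maximization subject to matroid intersection on the fly. In \emph{ESA}, 2022.

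\bibitem[HMM26]{HMM}
M.~Hajiaghayi, D.~Mittal, and M.~Monemizadeh. Near-optimal streaming
submodular maximization over matroids. arXiv:2612.11684, 2026.

\bibitem[HMY26]{HMY}
M.~Hajiaghayi, M.~Monemizadeh, and X.~Yang. The complexity of submodular
matching in one-pass streams. arXiv:2611.35129, 2026.

\bibitem[HS21]{HS}
C.-C. Huang and F.~Sellier. Semi-streaming algorithms for submodular function
maximization under $b$-matching constraint. In \emph{APPROX/RANDOM}, 2021.

\bibitem[JS89]{JS}
M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM Journal on
Computing}, 18(6):1149--1178, 1989.

\bibitem[KK98]{KK}
J.~Kahn and J.~H. Kim. Random matchings in regular graphs.
\emph{Combinatorica}, 18(2):201--226, 1998.

\bibitem[LW21]{LW}
R.~Levin and D.~Wajc. Streaming submodular matching meets the primal-dual
method. In \emph{SODA}, 2021.

\bibitem[NET21]{NET}
S.~M. Nikolakaki, A.~Ene, and E.~Terzi. An efficient framework for balancing
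submodularity and cost. In \emph{KDD}, 2021.

\bibitem[PS19]{PS}
A.~Paz and G.~Schwartzman. A $(2+\epsilon)$-approximation for maximum weight
matching in the semi-streaming model. \emph{ACM Transactions on Algorithms},
15(2), 2019.

\bibitem[QS22]{QS}
F.~Qiu and S.~Singla. Submodular dominance and applications. In
\emph{APPROX/RANDOM}, 2022.

\bibitem[SEN25]{SEN}
F.~Spaeh, A.~Ene, and H.~L. Nguyen. Online and streaming algorithms for
constrained $k$-submodular maximization. In \emph{AAAI}, 2025.

\bibitem[Sin92]{Sin}
A.~Sinclair. Improved bounds for mixing rates of Markov chains and
multicommodity flow. \emph{Combinatorics, Probability and Computing},
1(4):351--370, 1992.

\end{thebibliography}
\end{document}
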